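\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\cl}{\mathcal}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\CT}{C^*_{\TT}}
\newcommand{\pb}{^{\downarrow\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Primitivity and structure of Lie group $C^*$-algebras]{Primitivity and structure of Lie group $C^*$-algebras via the coadjoint action}
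\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the almost connected locally compact groups whose $C^*$-algebras have faithful irreducible representations. They are the amenable Lie groups that have a dense coadjoint orbit with connected isotropy group. Without amenability, the same condition characterizes both primitivity of the reduced $C^*$-algebra and factoriality of the group von Neumann algebra. We also prove that the $C^*$-algebra of every simply connected solvable Lie group, of type~I or not, has a finite composition series whose subquotients are Morita equivalent to explicit twisted groupoid $C^*$-algebras of the coadjoint foliation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show how the $C^*$-algebra of a Lie group is governed by its coadjoint dynamical system, with no type~I hypothesis. There are two main results:

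1. for an almost connected locally compact group $G$, the von Neumann algebra $L(G)$ is a factor if and only if $C^*_{\rm red}(G)$ is primitive, if and only if \emph{$G$ is a Lie group that has a dense coadjoint orbit with connected isotropy group}; and $C^*(G)$ is primitive exactly when, in addition, $G$ is amenable (Theorem~\ref{main});

2. for every connected, simply connected solvable Lie group $G$, the algebra $C^*(G)$ is \emph{piecewise Morita equivalent to the twisted $C^*$-algebra of the coadjoint foliation}, with finitely many explicit pieces (Theorem~\ref{solv}).

The first result solves the problem posed by Belti\c t\u a and Belti\c t\u a in \cite[\S\S1 and 6]{BB18}, for solvable groups and for connected Lie groups in general. They constructed examples and proved that no nontrivial exponential group has a primitive $C^*$-algebra. The problem has two classical models. One is Ooms's criterion for primitivity of enveloping algebras \cite{Oo74}. The other is the infinite conjugacy class condition of Murray and von Neumann, which for discrete groups characterizes factoriality of $L(G)$ and primeness of $C^*_{\rm red}(G)$ \cite{Mu03}. No such criterion is available for general locally compact groups, as recalled in \cite{Va24}. Our conclusion that primitivity of $C^*(G)$ forces amenability fails for discrete groups, since nonabelian free groups have primitive full $C^*$-algebras \cite{Ch80}.

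The closest earlier work is \cite{BB21} and \cite{BB23}. There it is shown that a simply connected solvable group has a factorial regular representation exactly when there is an open dense coadjoint quasi-orbit whose Puk\'anszky torus bundle is a single generalized orbit. For real algebraic groups, our result should be compared with Duflo's description of the unitary dual \cite{Du82}. The groups treated here need not be solvable, simply connected, algebraic, or of type~I.

As for the second result, the primitive ideals of solvable Lie groups were parametrized by Auslander and Kostant \cite{AK71} in the type~I case and by Puk\'anszky \cite{Pu71}, \cite{Pu73} in general. Poguntke \cite{Po83} determined the simple subquotients, and Pedersen \cite{Pe84} studied composition series. The subquotients of a finite composition series have been identified for nilpotent groups \cite{BBL17}, for completely solvable groups \cite{BB25}, and for special families such as $\CC^n\rtimes\RR$ and the generalized Dixmier groups \cite{Su01}, \cite{Su03}. Theorem~\ref{solv} identifies them for all simply connected solvable groups. It thus carries the groupoid approach of \cite{BB18}, which describes $\cl C_0(\fr g^*)\rtimes G$ for exponential $G$, over to $C^*(G)$ itself.

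\subsection*{A dense orbit leaves no room for a twist}
Here is an informal explanation of the criterion. In the groupoid of Theorem~\ref{solv}, the isotropy group at $\xi\in\fr g^*$ is the component group of $G(\xi)$, and it carries a cocycle whose logarithm is linear in $\xi$. A twisted algebra of a nontrivial discrete group can be simple, so it is not evident that primitivity should force $G(\xi)$ to be connected. However, if there is a dense orbit, then the algebraic hull of $G$ can rescale $\xi$, and a cocycle that survives rescaling must be trivial. This is made precise, for groups that need not be solvable, in Lemma~\ref{terminal}.

Several ingredients are borrowed. The use of algebraic hulls goes back to Puk\'anszky. The induction through abelian and Heisenberg normal subgroups is the method of Kirillov, Dixmier and Duflo, which we run with the $C^*$-algebraic tools of \cite{Gr78} and \cite{IKRSW21}. Our pieces are a variant of the layerings of Puk\'anszky, Pedersen and Currey.

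\subsection*{Structure of this paper}
Section~\ref{S2} collects operations on twisted groupoids, and Section~\ref{S3} applies them to solvable groups. Section~\ref{S4} develops a reduction procedure that follows a $C^*$-algebra and a coadjoint action simultaneously. Section~\ref{S5} contains the primitivity theorem and examples. The last two sections do not depend on the results of Sections~\ref{S2}--\ref{S3}.

\section{Preliminaries on twisted groupoids}\label{S2}

\subsection{Basic notation}
In Sections~\ref{S2}--\ref{S4}, groups, groupoids and the spaces on which they act are second countable, locally compact and Hausdorff. Representations are nondegenerate and separable. We write $\sim$ for Morita equivalence, $K^\circ$ for the identity component of a group $K$, and $d,r$ for domain and range maps. Lie algebras are denoted by Gothic letters.

A \emph{normal subgroup bundle} of a groupoid is a closed, conjugation invariant subgroupoid of the isotropy that contains the units and whose projection onto the unit space is open. The quotient of a groupoid with a Haar system by such a bundle is again locally compact Hausdorff with a Haar system, and the quotient map is open \cite[\S2]{IKRSW21}.

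A \emph{twist} on $Y$ is a groupoid $\Sigma\rightrightarrows Y$ with a Haar system and with a central normal subgroup bundle $\TT\times Y$. Every $z\in\TT$ defines a central unitary multiplier of $C^*(\Sigma)$. Let $\CT(\Sigma)$ be the direct summand on which each such multiplier is the scalar $z$. This is the full twisted $C^*$-algebra of $\Sigma/\TT$. We need four known facts.

\begin{proposition}\label{known}
Let $\Sigma$ be a twist on $Y$.
\begin{enumerate}[(i)]
\item Up to equivalence, the representations of $\CT(\Sigma)$ are the integrated forms of the triples $(\mu,\cl H,L)$, where $\mu$ is a quasi-invariant measure on $Y$ and $L$ is a Borel unitary representation of $\Sigma$ on a Hilbert bundle $\cl H$ with $L(z\sigma)=zL(\sigma)$.
\item If $U\subseteq Y$ is open and invariant, then $\CT(\Sigma_U)$ is an ideal of $\CT(\Sigma)$ with quotient $\CT(\Sigma_{Y\setminus U})$.
\item If $\theta\colon Y'\to Y$ is a continuous open surjection, then
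$$\theta\pb(\Sigma):=\{(y_1,\sigma,y_2)\in Y'\times\Sigma\times Y'\mid \theta(y_1)=r(\sigma),\ \theta(y_2)=d(\sigma)\}$$
is a twist, and $\CT(\theta\pb(\Sigma))\sim\CT(\Sigma)$ for any choice of Haar systems.
\item Let $\cl A\supseteq\TT\times Y$ be a normal subgroup bundle of $\Sigma$ with abelian fibers. Let $\widehat Y$ be the part of the spectrum of $C^*(\cl A)$ consisting of the characters $\psi$ of the fibers with $\psi|_{\TT}={\rm id}$. Let $\widehat\Sigma$ be the quotient of the transformation groupoid $\Sigma\ltimes\widehat Y$ by the bundle of the groups $\Ker\psi$. Then $\CT(\Sigma)\simeq\CT(\widehat\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the whole algebra $C^*(\Sigma)$, these are respectively the disintegration theorem \cite{Re87}, the exact sequence of \cite[\S2]{MRW96}, the pullback theorem of \cite[\S4]{BB18} with \cite[Th.~2.8]{MRW87}, and the main theorem of \cite[\S3]{IKRSW21}. The maps and bimodules in (i)--(iii) respect the multipliers defined by $\TT$. The isomorphism in (iv) is the Fourier transform along $\cl A$, which turns the multiplier $z$ into the function $\psi\mapsto\psi(z)$. So each statement passes to our direct summand.
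\end{proof}

\subsection{Heisenberg bundles}
The next lemma is a fiberwise form of von Neumann's proof of the uniqueness of the Schr\"odinger representation.

\begin{lemma}\label{heis}
Let $\Sigma$ be a twist on $Y$, let $\Sigma'\supseteq\TT\times Y$ be a closed subgroupoid, and let $E\to Y$ be a Hermitian vector bundle of rank $k$ with a continuous unitary action of $\Sigma'/\TT$. Let $e\colon E\to\Sigma$ map each $E_y$ into the isotropy group at $y$, with
$$e(v)e(w)=\ee^{\ie\,{\rm Im}\langle v,w\rangle/2}e(v+w),\qquad \sigma e(v)\sigma^{-1}=e(\sigma v)\quad(\sigma\in\Sigma').$$
Assume that $(v,\sigma)\mapsto e(v)\sigma$ is a homeomorphism $E\times_Y\Sigma'\to\Sigma$. Then $\Sigma'$ is a twist and $\CT(\Sigma)\sim\CT(\Sigma')$.
\end{lemma}

\begin{proof}
The groupoid $\Sigma'/\TT\simeq\Sigma/\TT e(E)$ has a Haar system, hence so does $\Sigma'$. On $\Sigma$ we use its product with the Lebesgue measures on the fibers of $E$. Then $\Sigma$ and $\Sigma'$ have the same quasi-invariant measures and modular functions.

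Convolution defines a $*$-homomorphism $\iota\colon\CT(\Sigma')\to M(\CT(\Sigma))$, which in a representation $(\mu,\cl H,L)$ becomes the integrated form of $L|_{\Sigma'}$. Convolution along $E$ with a Gaussian defines a multiplier $p$, which becomes the field of operators
$$p_y=(2\pi)^{-k}\int_{E_y}\ee^{-|v|^2/4}L(e(v))\,\de v.$$
By von Neumann's computation \cite[\S1.5]{Fo89}, $p_y$ is an orthogonal projection, it is nonzero when $\cl H_y\ne0$, and
\begin{equation}\label{vac}
p_yL(e(v))p_y=\ee^{-|v|^2/4}p_y.
\end{equation}
Thus $p$ is a full projection. It commutes with the range of $\iota$, because $\Sigma'$ acts unitarily on $E$. For $f\in\cl C_c(\Sigma')$, the function $p\iota(f)$ lies in the $I$-norm closure of $\cl C_c(\Sigma)$. So $f\mapsto p\iota(f)$ is a $*$-homomorphism $\CT(\Sigma')\to p\CT(\Sigma)p$, and it remains to see that it is bijective.

The products $a\ast f$ with $a\in\cl C_c(E)$ and $f\in\cl C_c(\Sigma')$ span a dense subspace. By \eqref{vac} we have $p(a\ast f)p=p\iota(hf)$ for some $h\in\cl C_c(Y)$, which gives surjectivity.

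Now let $(\mu,\cl H',L')$ be a representation of $\CT(\Sigma')$. Let $W(v)$ be the Weyl operators on the Fock space $\cl F_y$ of $E_y$, and let $\Gamma(\sigma)$ be the second quantization of the action of $\sigma\in\Sigma'$. Then $L(e(v)\sigma):=W(v)\Gamma(\sigma)\otimes L'(\sigma)$ is a representation of $\Sigma$ on $\cl F\otimes\cl H'$. In it, $p$ projects onto $(\text{vacuum})\otimes\cl H'$, where $\Sigma'$ acts by $L'$. This gives injectivity.
\end{proof}

\section{Application to solvable Lie groups}\label{S3}

In this section $G$ is a connected, simply connected solvable Lie group. We fix a maximal chain of ideals
$$\{0\}=\fr g_0\subset\fr g_1\subset\cdots\subset\fr g_m=\fr g.$$
By Lie's theorem, each $\fr g_{j+1}/\fr g_j$ is abelian of dimension $1$ or $2$. In the second case it has a $G$-invariant complex structure.

\subsection{Twisted quotients of transformation groups}

\begin{definition}
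Let $Y$ be a $G$-space. A \emph{regular family} on $Y$ is a continuous equivariant family of subalgebras $\fr n_y\subseteq\fr g$ such that the corresponding analytic subgroup $N_y$ fixes $y$, and all the numbers $\dim(\fr n_y\cap\fr g_j)$ are independent of $y$. A \emph{marking} of $Y$ is a regular family together with a continuous equivariant family of functionals $f_y\in\fr n_y^*$.
\end{definition}

\begin{lemma}\label{coord}
For a regular family, the groups $N_y$ are simply connected and form a normal subgroup bundle of the transformation groupoid $G\times Y$. For a marking, the characters $\chi_y\colon N_y\to\TT$ with differential $\ie f_y$ define a continuous function on that bundle.
\end{lemma}

\begin{proof}
The spaces $\fr n_y\cap\fr g_j$ have constant dimension, so they vary continuously. Locally on $Y$ we can therefore choose a continuous basis $X_1(y),\dots,X_l(y)$ of $\fr g$ such that each $\fr g_j$ is spanned by an initial segment, and $\fr n_y$ is spanned by the $X_i(y)$ with $i$ in a fixed set $I$.

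The span of each initial segment is an ideal in the span of the next one. Hence
$$\Phi_y(t):=\exp(t_1X_1(y))\cdots\exp(t_lX_l(y))$$
is a diffeomorphism $\RR^l\to G$, and it maps $\RR^I$ onto $N_y$. By the inverse function theorem with parameters, $(t,y)\mapsto(\Phi_y(t),y)$ is a homeomorphism. This proves the first assertion. By equivariance $f_y$ vanishes on $[\fr n_y,\fr n_y]$, so $\chi_y$ exists, and $\chi_y(\Phi_y(t))=\exp(\ie\sum_{i\in I}t_if_y(X_i(y)))$ for $t\in\RR^I$.
\end{proof}

Consequently every marking defines a twist on $Y$, namely
\begin{equation}\label{twist}
(\TT\times G\times Y)\big/\{(\overline{\chi_y(n)},n,y)\mid y\in Y,\ n\in N_y\}.
\end{equation}
Its elements are written $[z,g,y]$.

\subsection{The composition series}
For $\eta\in\fr g_j^*$ and $i,k\le j$, let $\rho_{ik}(\eta)$ be the rank of the bilinear form $\eta([\cdot,\cdot])$ on $\fr g_i\times\fr g_k$. A \emph{$j$-layer} is a nonempty level set of $(\rho_{ik})_{i,k\le j}$ in $\fr g_j^*$. There are finitely many $j$-layers, and they are $G$-invariant, semialgebraic and locally closed.

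Every invariant locally closed subset $Y$ of a $j$-layer has the marking
$$\fr n_\eta:=\{X\in\fr g_j\mid\eta([X,\fr g_j])=0\},\qquad f_\eta:=\eta|_{\fr n_\eta},$$
since $\dim(\fr n_\eta\cap\fr g_i)=\dim\fr g_i-\rho_{ij}(\eta)$ for $i\le j$. Let $\Sigma_j(Y)$ be the corresponding twist \eqref{twist}.

For $j=m$ we have $N_\xi=G(\xi)^\circ$, and $G/G(\xi)^\circ$ is the universal cover of the coadjoint orbit of $\xi$. So $\Sigma_m(Y)/\TT$ is the monodromy groupoid of the foliation of $Y$ by coadjoint orbits, and the twist is defined by the prequantization characters.

\begin{theorem}\label{solv}
Let $G$ be any connected, simply connected solvable Lie group. The $m$-layers can be enumerated as $\Omega_1,\dots,\Omega_n$ so that each $\Omega_1\cup\cdots\cup\Omega_k$ is open in $\fr g^*$, and so that there are closed two-sided ideals
$$\{0\}=\cl J_0\subset\cl J_1\subset\cdots\subset\cl J_n=C^*(G)$$
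with $\cl J_k/\cl J_{k-1}\sim\CT(\Sigma_m(\Omega_k))$ for $k=1,\dots,n$.
\end{theorem}

We pass from $j$ to $j+1$ by means of two lemmas. Since $[\fr g_{j+1},\fr g_{j+1}]\subseteq\fr g_j$, every $\eta\in\fr g_j^*$ defines a form $\omega_\eta:=\eta([\cdot,\cdot])$ on $\fr g_{j+1}$. Hence any $(j+1)$-layer $Y'$ is the full preimage of an invariant locally closed subset $Y$ of a $j$-layer. Fix such a pair $Y,Y'$.

For $\eta\in Y$, let $\perp$ denote orthogonality in $\fr g_{j+1}$ with respect to $\omega_\eta$, and put
$$\fr a_\eta:=\fr g_j^\perp,\qquad \fr b_\eta:=\fr g_{j+1}^\perp,\qquad \fr r_\eta:=\fr a_\eta\cap\fr a_\eta^\perp.$$
Then $\fr n_\eta=\fr a_\eta\cap\fr g_j$ and $\fr a_\eta^\perp=\fr g_j+\fr b_\eta$. Therefore
\begin{equation}\label{lin}
\fr r_\eta=\fr n_\eta+\fr b_\eta,\qquad \fr n_\eta^\perp=\fr a_\eta+\fr g_j.
\end{equation}
Here $\fr a_\eta$ is the isotropy algebra of $\eta$ in $\fr g_{j+1}$, and $[\fr a_\eta,\fr a_\eta]\subseteq\fr n_\eta$. The constancy of the ranks shows that $\fr a$, $\fr b$ and $\fr r$ are regular families on $Y$.

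Consider the equivariant affine bundle over $Y$
$$Y'':=\{(\eta,\zeta)\mid \eta\in Y,\ \zeta\in\fr a_\eta^*,\ \zeta=\eta\text{ on }\fr n_\eta\}.$$
Since $\fr a_\eta/\fr n_\eta$ is abelian, we have
\begin{equation}\label{transl}
(\exp X)(\eta,\zeta)=(\eta,\zeta-\omega_\eta(X,\cdot)|_{\fr a_\eta})\quad\text{for }X\in\fr a_\eta.
\end{equation}
So the analytic subgroup $R_\eta$ fixes $(\eta,\zeta)$, and $(\fr r_\eta,\zeta|_{\fr r_\eta})$ is a marking of $Y''$. Let $\Sigma''$ be its twist.

\begin{lemma}\label{step1}
One has $\CT(\Sigma_{j+1}(Y'))\sim\CT(\Sigma'')$.
\end{lemma}

\begin{proof}
For $\xi\in Y'$ put $\eta:=\xi|_{\fr g_j}$ and $\theta(\xi):=(\eta,\xi|_{\fr a_\eta})$. Then $\theta\colon Y'\to Y''$ is an equivariant surjective morphism of affine bundles, hence it is open. By Proposition~\ref{known}(iii), it suffices to show that the continuous morphism
$$\Psi\colon\Sigma_{j+1}(Y')\to\theta\pb(\Sigma''),\qquad [z,g,\xi]\mapsto(g\xi,[z,g,\theta(\xi)],\xi)$$
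is a homeomorphism.

For $X\in\fr n_\eta$ we have $(\exp X)\xi=\xi-\omega_\eta(X,\cdot)$. By \eqref{lin}, the map $X\mapsto\omega_\eta(X,\cdot)$ takes $\fr n_\eta$ onto the annihilator of $\fr a_\eta+\fr g_j$, which is the direction of the fibers of $\theta$. A continuous right inverse of this vector bundle map gives a continuous function $\kappa(\xi_1,\xi)\in N_\eta$, defined when $\theta(\xi_1)=\theta(\xi)$, with $\kappa(\xi_1,\xi)\xi=\xi_1$.

In particular, the connected group $R_\eta$ is transitive on the affine space $\theta^{-1}(\theta(\xi))$. The isotropy group of $\xi$ in $R_\eta$ is therefore connected, and its Lie algebra is $\fr b_\eta$. This is exactly the group factored out in $\Sigma_{j+1}(Y')$, so $\Psi$ is injective. Its inverse is
$$(\xi_1,[z,g,\theta(\xi)],\xi)\mapsto[z\overline{\chi_{\theta(\xi)}(\kappa)},g\kappa,\xi],\qquad \kappa:=\kappa(g^{-1}\xi_1,\xi).$$
This is continuous because the quotient map onto $\Sigma''$ is open.
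\end{proof}

\begin{lemma}\label{step2}
One has $\CT(\Sigma_j(Y))\sim\CT(\Sigma'')$.
\end{lemma}

\begin{proof}
Write $\Sigma:=\Sigma_j(Y)$. By Lemma~\ref{coord}, the images $\cl A_\eta$ of the groups $\TT\times A_\eta$ form a normal subgroup bundle of $\Sigma$. The Lie algebra of $\cl A_\eta$ is
$$(\RR\oplus\fr a_\eta)/\{(-\eta(X),X)\mid X\in\fr n_\eta\},$$
and the bracket of the classes of $(t,X)$ and $(t',X')$ is the class of $(\omega_\eta(X,X'),0)$. As $\fr a_\eta/\fr n_\eta$ embeds in $\fr g_{j+1}/\fr g_j$, the form induced on it by $\omega_\eta$ is either zero or nondegenerate.

\emph{Case 1: $\fr r=\fr a$.} Then $\cl A_\eta$ is abelian. Its characters that are the identity on $\TT$ are the characters of $A_\eta$ extending $\chi_\eta$, and these are parametrized by the fiber of $Y''$ over $\eta$. In the coordinates of Lemma~\ref{coord} this is a homeomorphism $\widehat Y\simeq Y''$, and it identifies $\widehat\Sigma$ with $\Sigma''$. Now apply Proposition~\ref{known}(iv).

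\emph{Case 2: $\fr r\ne\fr a$.} Then $\fr r=\fr n$, so $\Sigma''=\Sigma\ltimes Y''$. Moreover $E_\eta:=\fr a_\eta/\fr n_\eta=\fr g_{j+1}/\fr g_j$ is a plane. Its invariant complex structure, with a suitable sign depending on $\eta$, is compatible with $\omega_\eta$. This makes $E$ a Hermitian line bundle with ${\rm Im}\langle\cdot,\cdot\rangle=\omega_\eta$, on which $G$ acts unitarily.

Choose a continuous section $s$ of the affine bundle $Y''\to Y$, and define
$$\Sigma':=\{\sigma\in\Sigma\mid\sigma\cdot s_{d(\sigma)}=s_{r(\sigma)}\},\qquad e(X+\fr n_\eta):=[\ee^{-\ie s_\eta(X)},\exp X,\eta].$$
The last element is the exponential of the class of $(-s_\eta(X),X)$. So $e$ is well defined and satisfies the two identities in Lemma~\ref{heis}. By \eqref{transl}, every point of $Y''$ over $\eta$ equals $e(v)s_\eta$ for a unique $v\in E_\eta$, which depends continuously on the point. It follows that $E\times_Y\Sigma'\to\Sigma$ is a homeomorphism, so $\CT(\Sigma)\sim\CT(\Sigma')$ by Lemma~\ref{heis}.

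It also follows that $\Sigma''$ is isomorphic to the pullback of $\Sigma'$ by $Y''\to Y$: an arrow $\sigma$ from $e(v)s_\eta$ to $e(v')s_{\eta'}$ corresponds to $e(v')^{-1}\sigma e(v)\in\Sigma'$. Proposition~\ref{known}(iii) gives $\CT(\Sigma'')\sim\CT(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
We prove the statement with $m$ replaced by $j$, and $\fr g^*$ by $\fr g_j^*$, by induction on $j$. For $j=0$ there is one layer, and $\CT(\Sigma_0(\{0\}))=C^*(G)$.

Each $j$-layer $\Omega$ is the disjoint union of the images $Y$ of finitely many $(j+1)$-layers $Y'$. List these in decreasing lexicographic order of their ranks. Rank is lower semicontinuous, so the union of every initial segment is open in $\Omega$. By Proposition~\ref{known}(ii), the algebra $\CT(\Sigma_j(\Omega))$ has a composition series with subquotients $\CT(\Sigma_j(Y))$. By Lemmas~\ref{step1} and~\ref{step2}, these are Morita equivalent to the algebras $\CT(\Sigma_{j+1}(Y'))$. A Morita equivalence matches ideals and subquotients, so we obtain the required refinement of the series for $j$.
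\end{proof}

\begin{remark}
By Proposition~\ref{known}(ii), each invariant locally closed subset $Y$ of a layer gives a subquotient of $C^*(G)$ Morita equivalent to $\CT(\Sigma_m(Y))$.

If $Y$ is the orbit of $\xi$, its representations correspond to the representations of $G(\xi)$ that are multiples of $\chi_\xi$ on $G(\xi)^\circ$. These are the parameters of \cite{AK71}. If $G$ is exponential and $Y$ has a cross-section $\Xi$ as in \cite[\S5]{BB18}, then $\Sigma_m(Y)$ is a pullback of $\TT\times\Xi$. We then obtain $\cl C_0(\Xi)$ up to Morita equivalence, as in \cite{BBL17} and \cite{BB25}. The theorem does not describe the extensions by which the layers are glued together.
\end{remark}

\section{Reduction in the presence of an open orbit}\label{S4}

\subsection{Systems and their reductions}

\begin{definition}\label{red}
A \emph{system} is a quadruple $\cl S=(\cl B,\Lambda,P,M)$, where $\Lambda$ is a nonzero representation of a separable $C^*$-algebra $\cl B$, and $P$ is a Lie group acting on a nonempty manifold $M$. We say that $\cl S$ \emph{reduces to} the systems $\cl S_1,\dots,\cl S_k$ if the following hold.
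\begin{enumerate}[(a)]
\item There are ideals $\cl I\subseteq\cl B$ and $\cl I_i\subseteq\cl B_i$ on which $\Lambda$ and $\Lambda_i$ are nondegenerate, and a Morita equivalence $\cl I\sim\bigoplus_i\cl I_i$ that matches $\Lambda$ with $\bigoplus_i\Lambda_i$ up to quasi-equivalence.
\item There are dense open invariant sets $M'\subseteq M$ and $M_i'\subseteq M_i$, and a homeomorphism $M'/P\simeq\bigsqcup_iM_i'/P_i$ under which corresponding orbits have homotopy equivalent isotropy groups.
\end{enumerate}
\end{definition}

\begin{remark}\label{transfer}
Reductions can be composed, by intersecting the ideals and the open sets involved.

Morita equivalence preserves commutants of representations, and $\Lambda(\cl I)$ is an essential ideal of $\Lambda(\cl B)$. Hence $\Lambda(\cl B)''$ is a factor (or a type~I factor) if and only if $k=1$ and $\Lambda_1(\cl B_1)''$ is one. Likewise $\Lambda(\cl B)$ is prime if and only if $k=1$ and $\Lambda_1(\cl B_1)$ is prime. If every $\Lambda_i$ is faithful, then $\Lambda$ is faithful on $\cl I\ne\{0\}$.

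A dense orbit lies in every nonempty open invariant set. Hence $M$ has a dense orbit with connected isotropy group if and only if $k=1$ and $M_1$ has one. The first orbit is open exactly when the corresponding orbit in $M_1$ is.
\end{remark}

Call a group \emph{virtually algebraic} if it is an open subgroup of the group of real points of a linear algebraic group. Such a group has finitely many components. The class is closed under taking stabilizers in algebraic actions and quotients by unipotent normal subgroups.

For the rest of this section we fix Lie groups $V$ and $W$ with finitely many components and abelian identity components. We also fix a continuous injective homomorphism $W\to V$, written as an inclusion, such that $\fr w\subseteq\fr v$ is $\Ad(V)$-invariant. The image of $W$ need not be closed.

Let $H$ be a Lie group with finitely many components and let $\varphi\colon H\to V$ be a continuous homomorphism. Define the $H$-invariant ideals
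$$\fr d:=\Ker\de\varphi\subseteq\fr n:=(\de\varphi)^{-1}(\fr w).$$
The group $P:=H\times W$ acts on $V$ and on $M:=V\times\fr n^*$ by
$$(h,w)\cdot x:=\varphi(h)xw^{-1},\qquad (h,w)\cdot(x,\xi):=(\varphi(h)xw^{-1},h\xi).$$
Put $\cl B:=\cl C_0(V)\rtimes P$. Let $\Lambda$ be its regular representation, induced from the multiplication representation $\mathsf m$ of $\cl C_0(V)$ on $L^2(V)$. This defines a system $\cl S(H,\varphi)$.

\begin{definition}
The system $\cl S(H,\varphi)$ is \emph{elementary} if $\fr n=\{0\}$. It is \emph{prehomogeneous} if $H$ is virtually algebraic, $\fr d$ is an algebraic subalgebra, and $H$ has an open orbit in $\fr n^*$.
\end{definition}

\begin{theorem}\label{reduce}
Every prehomogeneous system reduces to finitely many elementary systems.
\end{theorem}

We need three lemmas. Let $A\subseteq\Ker\varphi$ be a closed normal vector subgroup of $H$. By \cite[Prop.~1]{Gr78}, $\cl B$ is a twisted crossed product of $\cl C_0(V\times\fr a^*)$ by $P$. So each invariant locally closed set $O\subseteq\fr a^*$ defines a subquotient $\cl B|_O$, which is an ideal when $O$ is open.

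\begin{lemma}\label{green}
Let $O\subseteq\fr a^*$ be an open set of the form $H\times_{H'}O'$, where $H'\supseteq A$ is a closed subgroup and $O'$ is an $H'$-invariant submanifold. Put $P':=H'\times W$. Then $\cl B|_O\sim(\cl C_0(V)\rtimes P')|_{O'}$. Up to quasi-equivalence, the part of $\Lambda$ carried by $O$ corresponds to
$$\int_{O'}^{\oplus}\Ind_A^{P'}(\mathsf m\otimes\ee^{\ie\eta})\,\de\eta.$$
\end{lemma}

\begin{proof}
The Morita equivalence is Green's imprimitivity theorem \cite[Th.~17]{Gr78} for the equivariant map $V\times O\to P/P'$. It acts on representations by induction from $P'$ to $P$.

Induction in stages gives $\Lambda=\int^\oplus_{\fr a^*}\pi_\eta\,\de\eta$, where $\pi_\eta:=\Ind_A^P(\mathsf m\otimes\ee^{\ie\eta})$. We have $\pi_{h\eta}\simeq\pi_\eta$ for $h\in H$, since $\mathsf m$ is equivalent to its translates. Disintegrating Lebesgue measure along $O\to H/H'$, we see that the part over $O$ is a multiple of $\int^\oplus_{O'}\pi_\eta\,\de\eta$. That representation is induced from the one in the statement.
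\end{proof}

In the next two lemmas $\cl S(H,\varphi)$ is prehomogeneous, $\fr u$ is the unipotent radical of $\fr d$, and $U:=\exp\fr u$.

\begin{lemma}\label{abelian}
Suppose $\fr u$ contains an $H$-invariant abelian subalgebra $\fr a$ with $\dim\fr a\ge2$. Then $\cl S(H,\varphi)$ reduces to finitely many prehomogeneous systems $\cl S(H_i,\varphi_i)$ with $\dim H_i<\dim H$.
\end{lemma}

\begin{proof}
The group $H$ has an open orbit in $\fr n^*$, hence in $\fr a^*$ and in the projective space of $\fr a^*$. In each of these spaces the points with open orbit form a nonempty Zariski open set. So the open orbits are finite in number, and their union is dense and conull.

Choose a line $\RR\nu$ in each open projective orbit, and consider one of them. Let $H'$ be its stabilizer, and put
$$O':=\RR^\times\nu,\quad O:=HO',\quad \fr a_0:=\Ker\nu,\quad H_1:=H'/\exp\fr a_0.$$
Let $\varphi_1\colon H_1\to V$ be induced by $\varphi$. Then $H_1$ is virtually algebraic, $\dim H_1<\dim H$, and $\fr d_1=(\fr d\cap\fr h')/\fr a_0$ is algebraic. Also $\fr n_1=\fr n'/\fr a_0$, where $\fr n':=\fr n\cap\fr h'$.

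The algebra $(\cl C_0(V)\rtimes P')|_{O'}$ is the ideal of $\cl B_1$ defined by the conull set $(\fr a/\fr a_0)^*\setminus\{0\}$, and the representation in Lemma~\ref{green} is $\Lambda_1$. Summing over the chosen lines gives condition (a) of Definition~\ref{red}.

For (b), put $F:=\{\xi\in\fr n^*\mid\xi|_{\fr a}\in O'\}$. The $P$-orbit space of $\{(x,\xi)\in M\mid\xi|_{\fr a}\in O\}$ is $(V\times F)/P'$. Restriction to $\fr n'$ is an equivariant open surjection
$$F\to F_1:=\{\xi_1\in\fr n_1^*\mid\xi_1|_{\fr a/\fr a_0}\ne0\}.$$
We claim that its fibers are the orbits of $\exp\fr a_0$. For $Y\in\fr a_0$ we have $(\ad Y)^2=0$, hence $(\exp Y)\xi=\xi+\xi([\cdot,Y])$. The common kernel in $\fr n$ of the functionals $\xi([\cdot,Y])$ is $\{X\in\fr n\mid[X,\fr a_0]\subseteq\fr a_0\}=\fr n'$. So these functionals fill the annihilator of $\fr n'$, which proves the claim.

It follows that $(V\times F)/P'\simeq(V\times F_1)/P_1$. The isotropy group of $(x,\xi)$ maps onto that of its image, and the kernel is a vector subgroup of $\exp\fr a_0$. Thus the two groups are homotopy equivalent, and (b) holds.

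Finally, the same argument without the factor $V$ identifies $F_1/H_1$ with a nonempty open subset of $\fr n^*/H$. Such a subset contains an open point, so $H_1$ has an open orbit in $\fr n_1^*$.
\end{proof}

\begin{lemma}\label{terminal}
Suppose every $H$-invariant abelian subalgebra of $\fr u$ has dimension at most $1$. Then $\cl S(H,\varphi)$ reduces to one or two elementary systems.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] Let a Lie group $K$ with finitely many components act linearly on $\fr m$, with an open orbit in $\fr m^*$. If an invariant subspace $\fr l\subseteq\fr m$ has an invariant nondegenerate quadratic form, or is fixed pointwise by $K^\circ$, then $\fr l=\{0\}$.
\end{itemize}
Indeed, $K$ has an open orbit in $\fr l^*$. In the first case the dual form is constant on that orbit, and in the second case the orbit is finite. We recall that the trace form is nondegenerate on the Lie algebra of a reductive linear algebraic group.

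If $\fr u=\{0\}$, then $\fr d=\{0\}$ by $(*)$. So $\fr h$ is abelian, and $(*)$ gives $\fr n=\{0\}$. The system is then already elementary.

Now let $\fr u\ne\{0\}$. Its center $\fr z$ has dimension $1$. If $\fr u$ had nilpotency class $c\ge3$, the term $\fr u^{c-1}$ of its lower central series would be abelian of dimension at least $2$. Hence $[\fr u,\fr u]\subseteq\fr z$, and $\fr u$ is a Heisenberg algebra, possibly equal to $\fr z$. Put $Z:=\exp\fr z$, and let $\delta\colon H\to\RR^\times$ be the action of $H$ on $\fr z$.

\emph{Step 1: $H$ splits over $U$.}
Fix a linear complement $E$ of $\fr z$ in $\fr u$, and let $H'$ be its stabilizer. The group $U/Z$ permutes these complements simply transitively, so $H=UH'$ and $U\cap H'=Z$. Hence $\fr n=E\oplus\fr n'$ and $\fr d=E\oplus\fr d'$, where primes denote intersection with $\fr h'$.

The map $\xi\mapsto\Ker(\xi|_{\fr u})$ fibers $\{\xi\in\fr n^*\mid\xi|_{\fr z}\ne0\}$ equivariantly over $H/H'$. Its fiber over $E$ is an open subset of $(\fr n')^*$. So $H'$ has an open orbit in $(\fr n')^*$.

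Let $\fr k:=\fr d'\cap\Ker\de\delta$. This algebraic Lie algebra contains $\fr z$ in its center, and $\fr k/\fr z$ is an algebraic ideal of the reductive algebra $\fr d'/\fr z\simeq\fr d/\fr u$. Its reductive Levi factors are conjugate under $Z$, so there is only one, and it is $H'$-invariant. By $(*)$ that factor is zero, that is, $\fr k=\fr z$. Since $\fr v$ is abelian, we obtain
$$[\fr h',\fr h']\subseteq\fr k=\fr z.$$

As $H'$ has an open orbit in $\fr z^*$, there is $X\in\fr h'$ with $\de\delta(X)=1$. Then $\ad X$ is a projection of $\fr h'$ onto $\fr z$. Its kernel $\fr c$ is a subalgebra complementary to $\fr z$, and is therefore abelian. Every abelian complement of $\fr z$ in $\fr h'$ contains exactly one element of $X+\fr z$, and equals the centralizer of that element. Hence $Z$ permutes these complements simply transitively. If $C'$ is the normalizer of $\fr c$ in $H'$, we get $H'=Z\rtimes C'$ and $H=U\rtimes C'$, and $C'$ has Lie algebra $\fr c$.

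Put $C:=C'\cap\Ker\delta$, a virtually algebraic group. The $H'$-invariant subspace $\fr n\cap\fr c\cap\Ker\de\delta$ is central in $\fr h'$, so it is zero by $(*)$. This says that $\cl S(C,\varphi|_C)$ is elementary, and that $\de\delta$ is injective on $\fr n\cap\fr c$.

The set $\fr z^*\setminus\{0\}$ consists of one or two $H$-orbits. We show that each of them, say $H\nu$, contributes one copy of $\cl S(C,\varphi|_C)$. Put $Q:=C\times W$, so that the stabilizer of $\nu$ in $P$ is $U\rtimes Q$.

\emph{Step 2: the orbits.}
We have $\fr n=\fr z\oplus E\oplus(\fr n\cap\fr c)$. Let $\xi_0\in\fr n^*$ extend $\nu$ by zero on the last two summands; it is fixed by $C$. The group $U$ is transitive on $\{\xi\in\fr n^*\mid\xi|_{\fr z}=\nu\}$. Indeed, an element of $\exp E$ makes $\xi$ vanish on $E$. Then an element of $Z$ makes it vanish on $\fr n\cap\fr c$ too, because $\de\delta$ is injective there.

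Hence the $P$-orbit space of $\{(x,\xi)\mid\xi|_{\fr z}\in H\nu\}$ is $V/Q$. The isotropy group of $(x,\xi_0)$ is $U(\xi_0)\rtimes Q_x$. The unipotent algebraic group $U(\xi_0)$ is contractible, so condition (b) holds.

\emph{Step 3: the algebras.}
Let $\sigma$ be the irreducible representation of $U$ with central character $\ee^{\ie\nu}$. We claim that $\sigma$ extends to $U\rtimes C$. This is clear if $E=\{0\}$, so assume $E\ne\{0\}$.

The group $C^\circ$ is abelian. An $\Ad(C)$-invariant complement to the Lie algebra of its maximal torus gives a normal vector subgroup $R$ with $C/R$ compact. Such an extension splits, so $C=R\rtimes K$ with $K$ compact. Let $\widetilde C$ be the pullback to $C$ of the metaplectic double cover of ${\rm Sp}(E)$. As $R$ is simply connected, $\widetilde C=R\rtimes\widetilde K$.

The group $K$ preserves a compatible complex structure on $E$. So, in the metaplectic representation \cite[Ch.~4]{Fo89}, $\widetilde K$ acts on the corresponding vacuum vector by a character $\varepsilon$. Extend $\varepsilon$ to $\widetilde C$ trivially on $R$. The metaplectic representation multiplied by $\varepsilon^{-1}$ descends to $C$, which proves the claim.

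Let $\cl K$ be the algebra of compact operators on the space of $\sigma$. By Lemma~\ref{green} with $A=Z$ and $O'=\{\nu\}$, the Stone--von Neumann theorem, and the claim,
$$\cl B|_{H\nu}\sim(\cl K\otimes\cl C_0(V))\rtimes Q\simeq\cl K\otimes(\cl C_0(V)\rtimes Q).$$
Since $\Ind_Z^U\ee^{\ie\nu}$ is a multiple of $\sigma$, the representation in Lemma~\ref{green} becomes a multiple of ${\rm id}_{\cl K}\otimes\Ind^Q\mathsf m$. This proves condition (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduce}]
Use Lemmas~\ref{abelian} and~\ref{terminal} and induction on $\dim H$.
\end{proof}

\subsection{Elementary systems}
In an elementary system $\de\varphi$ is injective and $\de\varphi(\fr h)\cap\fr w=\{0\}$. So $P^\circ$ is abelian, $P$ is amenable and unimodular, and $\Lambda$ is faithful. Moreover $P$ acts on $M=V$ with discrete isotropy groups.

\begin{proposition}\label{elem}
For an elementary system the following are equivalent:
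\begin{enumerate}[(i)]
\item $\Lambda(\cl B)''$ is a factor;
\item $\cl B$ is prime;
\item $V$ contains a dense $P$-orbit with trivial isotropy group.
\end{enumerate}
The factor is of type~I if and only if that orbit is open.
\end{proposition}

\begin{proof}
Put $\fr t:=\de\varphi(\fr h)+\fr w$. The group $P^\circ$ acts on each component of $V$ by translations, with orbits $(\exp\fr t)x$. As $\Ad(V)$ is finite, $\fr t$ has an $\Ad(\varphi(H))$-invariant complement $\fr s$ in $\fr v$. Let $P^\flat$ be the open normal subgroup of all $(h,w)$ such that $\Ad\varphi(h)$ is trivial on $\fr s$. Its action commutes with the left translations by $\exp\fr s$. We make three observations.

(1) Suppose one orbit is dense. Then $P$ permutes the components of $V$ transitively, and finitely many cosets of the closure of $\exp\fr t$ cover $V$. So $\exp\fr t$ is dense in $V^\circ$. Hence all orbits are dense and the action is ergodic.

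(2) For almost every $x$ we have $P_x\subseteq P^\flat$. To see this, fix $p=(h,w)\notin P^\flat$ and $x_0\in V$. If an element of $P^\circ p$ fixes $(\exp Y)x_0$, then $(\Ad\varphi(h)-1)Y$ lies in a certain countable union of cosets of $\fr t$. This confines $Y$ to a null subset of $\fr v$. Both $P$ and $V$ have finitely many components, so the assertion follows.

(3) The map $P^\circ\times\fr s\to V$, $(q,Y)\mapsto(\exp Y)(q\cdot x)$, is a local diffeomorphism, and the isotropy group in $P^\flat$ of the image point is $qP^\flat_xq^{-1}$. Hence the cardinality of $P^\flat_x$ is locally constant in $x$. It is constant if there is a dense orbit.

The implication (i)$\Rightarrow$(ii) holds because $\Lambda$ is faithful. If (iii) holds, then the action is ergodic and essentially free by (1)--(3). Then $\Lambda(\cl B)''=L^\infty(V)\rtimes P$ is a factor, and it is of type~I exactly when one orbit is conull \cite[Ch.~XIII, \S1]{Ta03}. The latter means $\fr t=\fr v$, that is, the orbits are open.

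Now assume (ii). Disjoint open invariant sets give orthogonal ideals, so there is a dense orbit by Baire's theorem. Suppose (iii) fails. By (1)--(3), we have $P^\flat_x\ne\{1\}$ for every $x$. Define
$$\Gamma:=\{(s,x)\in S\times V\mid s\cdot x=x\},$$
where $S$ is chosen as follows. If a nontrivial element of $P^\circ$ has a fixed point, let $S$ be its conjugacy class, which is finite. Otherwise all isotropy groups are finite, and we let $S:=P^\flat\setminus\{1\}$. In both cases $\Gamma$ is conjugation invariant and contains no units. Moreover $\Gamma\to V$ is a finite covering: in the first case because $P^\circ$ acts by translations, and in the second by (3).

For $f\in\cl C_c(P\times V)$ define $Tf\in\cl C_c(P\times V)$ by
$$(Tf)(p,x):=\sum_{s\in\Gamma_x}f(ps,x).$$
The regular representations $\Lambda_x$ of the groupoid $P\times V$ on $L^2(P)$ form a faithful family. If $T_x$ is the sum of the right translations by the elements of $\Gamma_x$, then $\Lambda_x(Tf)=T_x\Lambda_x(f)=\Lambda_x(f)T_x$ and $\|T_x\|\le|\Gamma_x|$. Thus $T$ extends to a central multiplier of $\cl B$. It is not a scalar: for nonzero $f\ge0$ supported near a unit, $Tf$ is nonzero and vanishes on the support of $f$. This contradicts primeness.
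\end{proof}

\section{On almost connected groups with primitive $C^*$-algebras}\label{S5}

A locally compact group $G$ is \emph{almost connected} if $G/G^\circ$ is compact. We denote by $\lambda_G$ its left regular representation, so that $L(G)=\lambda_G(G)''$.

\begin{theorem}\label{main}
For an almost connected locally compact group $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $L(G)$ is a factor;
\item $C^*_{\rm red}(G)$ is primitive;
\item $G$ is a Lie group, and there is $\xi\in\fr g^*$ whose coadjoint orbit is dense in $\fr g^*$ and whose isotropy group $G(\xi)$ is connected.
\end{enumerate}
When these hold, $G(\xi)$ is contractible, and $L(G)$ is of type~I if and only if the orbit of $\xi$ is open.

Moreover, $C^*(G)$ is primitive if and only if $G$ is amenable and satisfies {\rm(iii)}.
\end{theorem}

Two lemmas place us in the setting of Section~\ref{S4}. For simply connected solvable groups with factorial regular representation, the conclusion on invariant functions in the first lemma is in \cite{BB23}.

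\begin{lemma}\label{nec}
Let $G$ be almost connected, and assume that $C^*(G)$ or $C^*_{\rm red}(G)$ is prime. Then $G$ is a Lie group with finitely many components, $\Ad_G$ is injective, and every $G$-invariant rational function on $\fr g^*$ is constant.
\end{lemma}

\begin{proof}
Central multipliers of a prime $C^*$-algebra are scalars. So every conjugation invariant probability measure on $G$ is the Dirac measure at $1$. In particular, $G$ has no nontrivial compact normal subgroup. By the Gleason--Yamabe theorem it is a Lie group with finitely many components. An element of $\Ker\Ad_G$ centralizes $G^\circ$, so it has a finite conjugacy class and equals $1$.

The prime algebra under consideration is now separable, so it has a faithful irreducible representation $\pi$ on a Hilbert space $\cl H$. The representation $\de\pi$ of the enveloping algebra $\cl U(\fr g_{\CC})$ on the smooth vectors is injective. Indeed, $\de\pi(u)=0$ gives $\pi(u\ast f)=0$, hence $u\ast f=0$, for all $f\in\cl C_c^\infty(G)$.

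Suppose $p/q$ is a nonconstant invariant rational function, written in lowest terms. By unique factorization, $p$ and $q$ transform by one and the same character of $G$. So do their symmetrizations $u,v\in\cl U(\fr g_{\CC})$, which are linearly independent. Therefore the closure $\cl M$ of
$$\{(\de\pi(u)\phi,\de\pi(v)\phi)\mid\phi\in\cl H^\infty\}\subseteq\cl H\oplus\cl H$$
is invariant under $\pi\oplus\pi$. By Schur's lemma, $\cl M=\cl H\otimes L$ for a subspace $L\subseteq\CC^2$. Since $\de\pi(u)$ and $\de\pi(v)$ are linearly independent, $L=\CC^2$.

But $\cl U(\fr g_{\CC})$ is an Ore domain, so $au=bv$ for some nonzero $a,b$. For every $\psi\in\cl H^\infty$, the vector $(\de\pi(a^*)\psi,-\de\pi(b^*)\psi)$ is orthogonal to $\cl M$. Hence $\de\pi(a^*)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{hull}
Let $G$ be a Lie group that satisfies the conclusions of Lemma~\ref{nec}. Then the system $(C^*(G),\lambda_G,G,\fr g^*)$ reduces to finitely many elementary systems.
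\end{lemma}

\begin{proof}
Regard $G$, with its own topology, as a subgroup of ${\rm Aut}(\fr g)$. Let $H$ be the group of real points of its Zariski closure. Then $\fr g$ is an $H$-invariant ideal of $\fr h$. By Chevalley's theorem \cite[Cor.~7.9]{Bo91}, $\fr d:=[\fr g,\fr g]$ is algebraic and equals $[\fr h,\fr h]$. So the corresponding analytic subgroup $D$ is closed and normal in $H$, and hence in $G$. Put
$$V:=H/D,\qquad W:=G/D,$$
and let $\varphi\colon H\to V$ be the quotient map. The standing assumptions of Section~\ref{S4} hold, and $\fr n=\fr g$.

By Rosenlicht's theorem \cite{Ro63}, an algebraic action on an irreducible variety with no nonconstant invariant rational functions has a Zariski open orbit. Such an orbit in $\fr g_{\CC}^*$ meets $\fr g^*$, so $H$ has an open orbit in $\fr g^*$. Thus $\cl S(H,\varphi)$ is prehomogeneous.

The group $P=H\times W$ is transitive on $V$, and the isotropy group of $1$ is the closed subgroup $\{(g,gD)\mid g\in G\}\simeq G$. Hence $M=P\times_G\fr g^*$, and $\cl B\sim C^*(G)$ by the imprimitivity theorem. Under this equivalence $\lambda_G$ corresponds to the representation induced from evaluation at $1\in V$. By transitivity, $\Lambda$ is a multiple of that representation. So our system reduces to $\cl S(H,\varphi)$, and Theorem~\ref{reduce} applies.
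\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii). The algebra $C^*_{\rm red}(G)$ has a faithful factor representation, so it is prime. It is separable by Lemma~\ref{nec}, hence primitive.

(ii)$\Rightarrow$(iii). Lemmas~\ref{nec} and~\ref{hull} apply. By Remark~\ref{transfer}, only one elementary system occurs, and its algebra is prime. By Proposition~\ref{elem} that system has a dense orbit with trivial isotropy group. Remark~\ref{transfer} now gives (iii).

(iii)$\Rightarrow$(i). Since there is a dense orbit, every invariant rational function is constant. The group $G$ acts on the center of $\fr g$ through a finite group, and has a dense orbit in its dual, so that center is zero. Hence $F:=\Ker\Ad_G$ is a discrete subgroup of $G(\xi)$, and Lemma~\ref{hull} applies to $G/F$.

The dense orbit lies in the open set of Definition~\ref{red}(b). So the connected group $G(\xi)/F$ is homotopy equivalent to a discrete group, and is therefore contractible. Its connected covering $G(\xi)$ must be trivial. Thus $F=\{1\}$ and $G(\xi)$ is contractible. Now Remark~\ref{transfer} and Proposition~\ref{elem} give (i), together with the assertion on the type of $L(G)$.

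If $G$ is amenable and satisfies (iii), then $C^*(G)=C^*_{\rm red}(G)$ is primitive. Conversely, let $C^*(G)$ be primitive. By Lemmas~\ref{nec} and~\ref{hull} and Remark~\ref{transfer}, there is a nonzero ideal $\cl I\subseteq C^*(G)$ with $\cl I\cap\Ker\lambda_G=\{0\}$. Primeness forces $\Ker\lambda_G=\{0\}$. So $G$ is amenable by Hulanicki's theorem, and it satisfies (ii).
\end{proof}

In particular, an almost connected Lie group of type~I has a factorial regular representation if and only if it acts simply transitively on a dense open subset of $\fr g^*$.

\subsection*{Examples}

\begin{example}
Let $G=L\ltimes A$, where $A$ is a vector group and $L$ is a Lie group with finitely many components. Suppose $\nu\in\fr a^*$ has a dense $L$-orbit and trivial isotropy group. The coadjoint orbit of $(0,\nu)$ is $\fr l^*\times L\nu$, and its isotropy group is a linear subspace of $A$. So condition (iii) holds. This accounts for the examples constructed in \cite[\S6]{BB18}.

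For $L={\rm GL}(n,\CC)$ acting on $M_n(\CC)$ by multiplication, with $n\ge2$, the algebra $C^*_{\rm red}(G)$ is primitive while $C^*(G)$ is not.

Next let $S_n$ be the group of complex upper triangular matrices with positive diagonal. Let $L={\rm SU}(n)\times S_n\times\RR^2$ act on $\fr a^*=M_n(\CC)\oplus\CC$ by
$$(k,s,t,u)\cdot(x,z):=(\ee^{\ie t}kxs^{-1},\ \ee^{u+\ie\sqrt2\,t}z).$$
By the Gram--Schmidt decomposition, the orbit of $(1,1)$ is free and dense, and it has codimension $1$. For $n\ge2$ we obtain a simply connected nonsolvable group whose $C^*$-algebra is primitive and not of type~I.
\end{example}

\begin{example}
Let $B$ be a Borel subgroup of a complex simple Lie group of adjoint type. As $B$ is algebraic, a dense coadjoint orbit must be open. By \cite[\S6]{BB18}, an open orbit exists exactly when Kostant's cascade has as many roots as the rank. Its isotropy group is then the finite common kernel of these roots on a maximal torus.

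That group is trivial exactly when the cascade generates the root lattice. The cascade consists of the highest root $\beta$ and of roots orthogonal to $\beta$, so this requires $\langle\alpha,\beta^\vee\rangle$ to be even for every root $\alpha$. In rank at least $2$ there is a root with $\langle\alpha,\beta^\vee\rangle=1$. Hence $C^*(B)$ is primitive only in rank one. This also answers the question in \cite[\S6]{BB18} of which simple Lie algebras satisfy the hypotheses of the Borel construction given there: only $\fr{sl}(2,\CC)$ does.
\end{example}

\end{document}
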